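\documentclass[a4paper,12pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\HG}{\mathrm{H}\Gamma^-}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of the Entropy Formula for\\ Hypoelliptic Pseudodifferential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Allard and B\"olcskei that expresses the entropy of a compact hypoelliptic pseudodifferential operator through the phase-space volume of its symbol. The singular values are counted by applying Markov's inequality to the spectral measures of coherent states, and the resulting ellipsoid is covered using random lines. One argument handles the left, right, and Weyl quantizations as well as the inverse operator. It needs no composition formula, parametrix, or previously known Weyl law. As a by-product, regular variation of the volume function is relaxed to a doubling condition, which every elliptic symbol satisfies.
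\end{abstract}

\section{Introduction}

Metric entropy measures a compact set by the logarithm of the number of small balls needed to cover it. It is a basic tool in approximation theory, information theory, and statistics. When the set is the image of the unit ball under a compact operator, the order of growth of the entropy is known in great generality \cite{CS,ET}. The leading constant is more delicate, and has been determined mainly for ellipsoids with prescribed semi-axes \cite{Donoho,DPP,ABell,Allard}.

For pseudodifferential operators, Allard and B\"olcskei \cite[Theorem~1]{AB} showed that the leading term can be read off from the symbol. Let $\sigma$ be a positive hypoelliptic symbol of negative order on $\R^{2d}$, and put
\begin{equation}\label{eq:VJ}
V_\sigma(\lambda)\coloneqq\int_{\R^{2d}}\one_{\{\sigma(z)>\lambda\}}\,dz,
\qquad
J_\sigma(\varepsilon)\coloneqq\int_\varepsilon^\infty\frac{V_\sigma(\lambda)}{\lambda}\,d\lambda .
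\end{equation}
If $V_\sigma$ is regularly varying at zero, then the left, right, and Weyl quantizations of $\sigma$ all have entropy asymptotic to $J_\sigma(\varepsilon)$ as $\varepsilon\to0$. So does the inverse of the quantization of $\sigma^{-1}$, when it exists.

Their proof, the only one we are aware of, has three parts. The singular values of the Weyl quantization are counted by checking the hypotheses of a theorem of Dauge and Robert \cite{DR}. The count is converted into entropy by Allard's theorem on ellipsoids \cite[Theorem~2]{Allard}. The other quantizations and the inverse are then reached through parametrices, symbol expansions, and a perturbation lemma for entropy numbers.

The present paper replaces the first two parts by short direct arguments and makes the third unnecessary. Let $g_z$ be a coherent state, that is, a fixed Schwartz function shifted to the point $z$ of phase space. If $A$ is any quantization of a positive hypoelliptic symbol $a$, then shifting back to the origin shows that, for some $\rho>0$ and every $k$,
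\begin{equation}\label{eq:key}
\bigl\|\bigl(a(z)^{-2}A^*A-I\bigr)^k g_z\bigr\|\le C_k\,(1+|z|)^{-k\rho}.
\end{equation}
Thus a measurement of $|A|$ in the state $g_z$ returns approximately $a(z)$. For large $k$, the probability that it fails to do so is \emph{integrable over all of phase space}. Since the rank of a projection $P$ is $\int\|Pg_z\|^2dz$, this counts the singular values of $A$. It counts those of $A^{-1}$ as well, because a number is close to $a(z)$ in ratio exactly when its reciprocal is close to $1/a(z)$. To cover the ellipsoid, we group its semi-axes into blocks and approximate the vectors in each block with a prescribed \emph{relative} error. The errors then add up correctly however a vector is distributed among the blocks.

Several of the ingredients have a long history. Coherent states have been used in spectral asymptotics since Berezin \cite{Berezin}, usually together with convexity or a variational principle; see \cite{Frank} for an account. That they almost diagonalize pseudodifferential operators is well known in time-frequency analysis \cite{Gro}. Comparisons of eigenvalue counts with phase-space volumes, with finer remainders than we need, were obtained by Tulovskii and Shubin \cite{TS} and by H\"ormander \cite{Hor} using approximate spectral projections. Block decompositions of ellipsoids appear in \cite{DPP,ABell}, and our covering lemma combines random covering in the manner of Rogers \cite{Rogers} with the shape--gain principle of vector quantization \cite{SG}. What we add is the use of the high moments \eqref{eq:key} and of relative errors, which together remove the machinery. Beyond calculus, we rely only on the spectral theorem, the polar decomposition, and the Fourier inversion and Plancherel theorems.

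Section~\ref{sec:main} states the result, Section~\ref{sec:appli} specializes it to elliptic symbols, and Section~\ref{sec:proofs} contains the proofs. Appendix~\ref{sec:review} recalls three textbook facts and, for completeness, proves them.

\paragraph{Notation.}
We write $\N^*$ for the positive integers, $|\cdot|$ for the Euclidean norm, $\jb z=(1+|z|^2)^{1/2}$, and $\ln_+=\max\{0,\ln\}$. The unit ball of $\R^n$ has volume $\omega_n$. The norm of $L^2=L^2(\R^d)$ or $\ell^2$ is $\|\cdot\|$, the Schwartz space on $\R^d$ is $\Sch$, and $|A|=(A^*A)^{1/2}$ for a closed, densely defined operator $A$. The relation $f\sim g$ means $f/g\to1$. Constants denoted by $C$, with or without subscripts, may change from line to line.

\section{Entropy of Compact Hypoelliptic Pseudodifferential Operators}\label{sec:main}

Let $T$ be a compact operator with singular values $s_1\ge s_2\ge\cdots$, and let $M_T(\lambda)\coloneqq\#\{n: s_n\ge\lambda\}$. Over the real scalars, the image of the unit ball under $T$ is isometric to the ellipsoid
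\[
\mathcal E_T\coloneqq\bigl\{(s_nu_n)_{n\in\N^*}: u\in\ell^2(\N^*;\R),\ \|u\|\le1\bigr\}.
\]
The entropy $H_T(\varepsilon)$ is the natural logarithm of the least number of closed balls of radius $\varepsilon$ that cover $\mathcal E_T$. This is the normalization used in \cite{AB}. If one covers the image of the complex unit ball instead, every semi-axis occurs twice, and the same proof gives $2J_\sigma$ in place of $J_\sigma$.

A strictly positive $\sigma\in C^\infty(\R^{2d})$ belongs to the class $\HG(\R^{2d})$ of hypoelliptic symbols of negative order if there are $\rho\in(0,1]$ and $m_+\ge m_->0$ such that
\begin{equation}\label{eq:hypo}
C^{-1}\jb z^{-m_+}\le\sigma(z)\le C\jb z^{-m_-},
\qquad
|\partial^\alpha\sigma(z)|\le C_\alpha\,\sigma(z)\jb z^{-\rho|\alpha|}
\end{equation}
for all multi-indices $\alpha$ and all large $|z|$. By positivity and continuity, these bounds then hold on all of $\R^{2d}$.

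For $\tau\in[0,1]$ and $f\in\Sch$, the $\tau$-quantization of a symbol $a$ is the iterated integral
\begin{equation}\label{eq:op}
\Op_\tau(a)f(x)\coloneqq\int_{\R^d}\!\int_{\R^d}e^{2\pi i(x-y)\cdot\omega}\,a\bigl((1-\tau)x+\tau y,\omega\bigr)f(y)\,dy\,d\omega .
\end{equation}
The values $\tau=0,\frac12,1$ give the left, Weyl, and right quantizations. We let $T_a$ be the closure of $\Op_\tau(a)$ in $L^2$, and call it invertible if it maps its domain bijectively onto $L^2$. The choice of domain is immaterial: the proof applies to any closed extension of $\Op_\tau(a)$ whose adjoint is defined on $\Sch$, such as the maximal one.

\begin{theorem}\label{thm:main}
Let $\sigma\in\HG(\R^{2d})$ be strictly positive. Suppose that $V_\sigma$ is regularly varying at zero or, more generally, that
\begin{equation}\label{eq:doubling}
V_\sigma(\lambda/2)=O\bigl(V_\sigma(\lambda)\bigr),\qquad\lambda\to0 .
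\end{equation}
Then, for every $\tau\in[0,1]$, the operator $T_\sigma$ is compact and
\[
H_{T_\sigma}(\varepsilon)\sim\int_\varepsilon^\infty\frac{V_\sigma(\lambda)}{\lambda}\,d\lambda,
\qquad\varepsilon\to0 .
\]
If $T_{\sigma^{-1}}$, in any of these quantizations, is invertible, then its inverse is compact and
\[
H_{T_{\sigma^{-1}}^{-1}}(\varepsilon)\sim H_{T_\sigma}(\varepsilon),\qquad\varepsilon\to0 .
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof-main}.
\end{proof}

\noindent
Regular variation means that $V_\sigma(t\lambda)/V_\sigma(\lambda)$ has a finite positive limit as $\lambda\to0$, for every $t>0$. Taking $t=1/2$ gives \eqref{eq:doubling}, so Theorem~\ref{thm:main} contains both assertions of \cite[Theorem~1]{AB}. The symbol form of the result, \cite[Corollary~2]{AB}, extends in the same way.

\begin{corollary}\label{cor:log}
Under the assumptions of Theorem~\ref{thm:main},
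\[
H_{T_\sigma}(\varepsilon)\sim\int_{\R^{2d}}\ln_+\Bigl(\frac{\sigma(z)}{\varepsilon}\Bigr)\,dz,
\qquad\varepsilon\to0 .
\]
\end{corollary}

\begin{proof}
See Section~\ref{sec:proof-cor}.
\end{proof}

\section{Application to Elliptic Symbols}\label{sec:appli}

A symbol is elliptic if \eqref{eq:hypo} holds with $m_+=m_-$. For such symbols the hypothesis on the volume function can be dropped.

\begin{corollary}\label{cor:elliptic}
The conclusions of Theorem~\ref{thm:main} hold for every strictly positive elliptic symbol of negative order.
\end{corollary}

\begin{proof}
See Section~\ref{sec:proof-cor}.
\end{proof}

\noindent
This includes symbols not covered by \cite{AB}. For $\sigma(z)=\jb z^{-1}\exp(\frac12\sin\ln\jb z)$, the quantity $\lambda^{2d}V_\sigma(\lambda)$ is asymptotic to a nonconstant periodic function of $\ln\lambda$, so $V_\sigma$ is not regularly varying.

\section{Proofs}\label{sec:proofs}

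\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

We use two lemmas, which are proved in Sections~\ref{sec:proof-count} and~\ref{sec:proof-cover}. Neither requires \eqref{eq:doubling}.

\begin{lemma}\label{lem:count}
Let $\sigma\in\HG(\R^{2d})$ be strictly positive, and let $T$ be $T_\sigma$ or, if it exists, $T_{\sigma^{-1}}^{-1}$. Then $T$ is compact, and for every $q>1$ there is a constant $C_q$ such that
\begin{equation}\label{eq:count}
V_\sigma(q\lambda)-C_q\le M_T(\lambda)\le V_\sigma(\lambda/q)+C_q,\qquad\lambda>0 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:cover}
Let $T\neq0$ be a compact operator such that $M_T(\lambda)$ is bounded by a power of $1/\lambda$ as $\lambda\to0$, and put
\[
I_T(\varepsilon)\coloneqq\int_\varepsilon^\infty\frac{M_T(\lambda)}{\lambda}\,d\lambda=\sum_n\ln_+\Bigl(\frac{s_n}{\varepsilon}\Bigr).
\]
Then, for every fixed $q>1$,
\[
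I_T(\varepsilon)\le H_T(\varepsilon)\le I_T(\varepsilon/q^2)+O(\ln^2\varepsilon),\qquad\varepsilon\to0 .
\]
\end{lemma}

Let $T$ be either operator in Lemma~\ref{lem:count}. It suffices to show that $H_T\sim J_\sigma$. Comparing $\{\sigma>\lambda\}$ with balls by means of \eqref{eq:hypo} gives, for small $\lambda$,
\begin{equation}\label{eq:poly}
C^{-1}\lambda^{-2d/m_+}\le V_\sigma(\lambda)\le C\lambda^{-2d/m_-}.
\end{equation}
In view of \eqref{eq:count}, Lemma~\ref{lem:cover} therefore applies to $T$.

Fix $q>1$ with $q^3\le2$. Both $M_T$ and $V_\sigma$ vanish for large arguments, so integrating \eqref{eq:count} against $d\lambda/\lambda$ shows that $I_T(\varepsilon)$ lies between $J_\sigma(q\varepsilon)$ and $J_\sigma(\varepsilon/q)$, up to $O(|\ln\varepsilon|)$. By Lemma~\ref{lem:cover}, $H_T(\varepsilon)$ lies between $J_\sigma(q\varepsilon)$ and $J_\sigma(\varepsilon/q^3)$, up to $O(\ln^2\varepsilon)$. The number $J_\sigma(\varepsilon)$ lies in the same interval, and $V_\sigma$ is nonincreasing. Hence
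\[
|H_T(\varepsilon)-J_\sigma(\varepsilon)|
\le\int_{\varepsilon/q^3}^{q\varepsilon}\frac{V_\sigma(\lambda)}{\lambda}\,d\lambda+O(\ln^2\varepsilon)
\le4\ln(q)\,V_\sigma(\varepsilon/2)+O(\ln^2\varepsilon).
\]
Now $J_\sigma(\varepsilon)\ge\ln(2)\,V_\sigma(2\varepsilon)$. Thus \eqref{eq:poly} gives $\ln^2\varepsilon=o(J_\sigma(\varepsilon))$, and \eqref{eq:doubling} gives $V_\sigma(\varepsilon/2)\le KJ_\sigma(\varepsilon)$ for small $\varepsilon$, with $K$ independent of $q$. It follows that
\[
\limsup_{\varepsilon\to0}\Bigl|\frac{H_T(\varepsilon)}{J_\sigma(\varepsilon)}-1\Bigr|\le4K\ln q .
\]
Letting $q\to1$ proves the theorem. \qed

\subsection{Proof of Lemma~\ref{lem:count}}\label{sec:proof-count}

Let $a$ be $\sigma$ or $\sigma^{-1}$, according to the choice of $T$, and let $A=T_a$. In both cases,
\begin{equation}\label{eq:a}
a(z)+a(z)^{-1}\le C\jb z^{m_+},
\qquad
|\partial^\alpha a(z)|\le C_\alpha\,a(z)\jb z^{-\rho}\quad(\alpha\ne0).
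\end{equation}
For $a=\sigma^{-1}$, the second bound holds because $\partial^\alpha a/a$ is a polynomial without constant term in the quotients $\partial^\beta\sigma/\sigma$, $\beta\neq0$.

For $z=(x,\omega)$, define the unitary operator $\pi(z)f(y)\coloneqq e^{2\pi i\omega\cdot y}f(y-x)$. Fix $g\in\Sch$ with $\|g\|=1$ and put $g_z\coloneqq\pi(z)g$. We use the standard facts (F1)--(F3) of Appendix~\ref{sec:review}.

\medskip\noindent\textbf{Freezing the symbol.}
Define $r_z$ by
\[
a(z+w)=a(z)\bigl(1+\jb z^{-\rho}r_z(w)\bigr).
\]
We claim that there is an $N$ such that, for all $\alpha$,
\begin{equation}\label{eq:r}
|\partial_w^\alpha r_z(w)|\le C_\alpha\jb w^N,\qquad z,w\in\R^{2d}.
\end{equation}
Since $r_z(0)=0$, the mean value theorem reduces the claim to $\alpha\ne0$, at the cost of increasing $N$ by one. For $\alpha\neq0$, \eqref{eq:a} gives
\[
|\partial_w^\alpha r_z(w)|\le C_\alpha\,\frac{a(z+w)}{a(z)}\cdot\frac{\jb z^\rho}{\jb{z+w}^\rho}.
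\]
We distinguish two cases, as in the temperateness check of \cite[Section~4.1]{AB}. If $|w|\le\jb z^\rho/2$, then $\jb{\,\cdot\,}\ge\jb z/2$ on the segment from $z$ to $z+w$. Hence $|\nabla\ln a|\le C\jb z^{-\rho}$ on this segment, and both quotients are bounded. If $|w|>\jb z^\rho/2$, then $\jb z$ and $\jb{z+w}$ are at most $C\jb w^{1/\rho}$, and by \eqref{eq:a} the product of the quotients is at most $C\jb w^{1+2m_+/\rho}$. This proves \eqref{eq:r}.

\medskip\noindent\textbf{Bounding the moments.}
Put $R_z=\Op_\tau(r_z)$ and $R_z'=\Op_{1-\tau}(r_z)$. By (F2), we have on $\Sch$
\[
\pi(z)^{-1}A\,\pi(z)=a(z)\bigl(I+\jb z^{-\rho}R_z\bigr),
\qquad
\pi(z)^{-1}A^*\pi(z)=a(z)\bigl(I+\jb z^{-\rho}R'_z\bigr),
\]
and therefore
\[
a(z)^{-2}A^*A-I=\jb z^{-\rho}\,\pi(z)\,Q_z\,\pi(z)^{-1},
\qquad
Q_z\coloneqq R_z+R_z'+\jb z^{-\rho}R_z'R_z .
\]
By \eqref{eq:r} and (F1), the operators $Q_z$ map any bounded subset of $\Sch$ into a bounded subset of $\Sch$ that does not depend on $z$. Iterating, we get $\sup_z\|Q_z^kg\|<\infty$ for every $k\in\N^*$.

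Let $\mu_z$ be the spectral measure of $|A|$ at $g_z$, a probability measure on $[0,\infty)$. Since $A^*A$ preserves $\Sch$, the vector $g_z$ is in the domain of all its powers, and
\[
\int\Bigl(\frac{t^2}{a(z)^2}-1\Bigr)^{2k}d\mu_z(t)
=\bigl\|\bigl(a(z)^{-2}A^*A-I\bigr)^kg_z\bigr\|^2
=\jb z^{-2k\rho}\,\|Q_z^kg\|^2\le C_k\jb z^{-2k\rho}.
\]
Fix $k>d/\rho$. Outside the interval $(a(z)/q,\,qa(z))$, the integrand is at least $(1-q^{-2})^{2k}$. By Markov's inequality, $\mu_z$ assigns to the complement of this interval a mass of at most
\[
p(z)\coloneqq C_k(1-q^{-2})^{-2k}\jb z^{-2k\rho}.
\]
The choice of $k$ ensures that $C_q\coloneqq\int_{\R^{2d}}p(z)\,dz$ is finite.

\medskip\noindent\textbf{Counting.}
Let $D=|A|$ if $a=\sigma$, and $D=|A|^{-1}$ if $a=\sigma^{-1}$. In the second case, $t\mapsto1/t$ maps $(a(z)/q,\,qa(z))$ onto $(\sigma(z)/q,\,q\sigma(z))$. So in both cases the spectral measure of $D$ at $g_z$ assigns mass at least $1-p(z)$ to the latter interval. This interval is contained in $[\lambda,\infty)$ if $\sigma(z)>q\lambda$, and is disjoint from it if $\sigma(z)\le\lambda/q$. The spectral projection $P_\lambda$ of $D$ for $[\lambda,\infty)$ therefore satisfies
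\[
\one_{\{\sigma(z)>q\lambda\}}-p(z)\le\|P_\lambda g_z\|^2\le\one_{\{\sigma(z)>\lambda/q\}}+p(z).
\]
Integrating over $z$ and using (F3), we obtain
\[
V_\sigma(q\lambda)-C_q\le\rank P_\lambda\le V_\sigma(\lambda/q)+C_q .
\]
In particular, $P_\lambda$ has finite rank for every $\lambda>0$, so $D$ is compact. With the polar decomposition $A=U|A|$, we have $T=UD$ in the first case, and $T=DU^*$ with $U$ unitary in the second. Hence $T$ is compact and $M_T(\lambda)=\rank P_\lambda$. \qed

\subsection{Proof of Lemma~\ref{lem:cover}}\label{sec:proof-cover}

The upper bound rests on the following statement, which is proved at the end of this subsection.

\begin{lemma}\label{lem:lines}
For $n\in\N^*$ and $\theta,\delta\in(0,1)$, there is a set $Y\subset\R^n$ of at most $(3n/\delta)^2\,\theta^{-n}$ points such that $\dist(u,Y)\le\theta|u|+2\delta$ whenever $|u|\le1$.
\end{lemma}

\noindent\textbf{Lower bound.}
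Project a covering of $\mathcal E_T$ onto the first $M_T(\varepsilon)$ coordinates. Comparing volumes shows that it has at least $\prod_{s_n\ge\varepsilon}(s_n/\varepsilon)=e^{I_T(\varepsilon)}$ balls.

\medskip\noindent\textbf{Upper bound.}
Let $\varepsilon$ be small, and let $L=O(|\ln\varepsilon|)$ be the least integer with $q^L\varepsilon>s_1$. For $1\le j\le L$, let block $j$ consist of the $n_j$ indices $n$ with $q^{j-1}\varepsilon\le s_n<q^j\varepsilon$. Let block $0$ consist of those with $s_n<\varepsilon$. For each nonempty block $j\ge1$, take $Y_j\subset\R^{n_j}$ from Lemma~\ref{lem:lines} with $\theta=q^{-j}$ and $\delta=\varepsilon^2$. For the other blocks, take $Y_j=\{0\}$.

Write $S$ for the diagonal operator with entries $s_n$. Split a vector $u$ in the unit ball of $\ell^2$ into blocks $(u_0,\dots,u_L)$, let $y_j$ be a point of $Y_j$ nearest to $u_j$, and put $y=(y_0,\dots,y_L)$. Then $\|S(u_0-y_0)\|\le\varepsilon\|u_0\|$, and for $j\ge1$,
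\[
\|S(u_j-y_j)\|\le q^j\varepsilon\bigl(q^{-j}\|u_j\|+2\varepsilon^2\bigr)\le\varepsilon\|u_j\|+2qs_1\varepsilon^2 .
\]
The blocks are orthogonal, so for small $\varepsilon$,
\[
\|Su-Sy\|\le\varepsilon\|u\|+2qs_1\varepsilon^2\sqrt L\le q\varepsilon .
\]
Thus the balls of radius $q\varepsilon$ centered at the points of $S(Y_0\times\dots\times Y_L)$ cover $\mathcal E_T$. Since $q^j\le qs_n/\varepsilon$ for $n$ in block $j\geq1$, and $n_j\le M_T(\varepsilon)$, we get
\[
H_T(q\varepsilon)\le\sum_{j=1}^Ln_j\ln(q^j)+2L\ln\Bigl(\frac{3M_T(\varepsilon)}{\varepsilon^2}\Bigr)
\le I_T(\varepsilon/q)+O(\ln^2\varepsilon).
\]
Replacing $\varepsilon$ by $\varepsilon/q$ completes the proof. \qed

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Let $x$ be a unit vector and let $v$ be uniformly distributed on the unit sphere. The distance from $x$ to the line $\R v$ equals the length of the projection of $v$ onto $x^\perp$. The vectors $v$ for which it is at most $\theta$ form two caps, each projecting onto a ball of radius $\theta$ in $x^\perp$. The sphere has area $n\omega_n\le2n\omega_{n-1}$, so
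\[
\mathbb P\bigl(\dist(x,\R v)\le\theta\bigr)\ge\frac{2\omega_{n-1}\theta^{n-1}}{n\omega_n}\ge\frac{\theta^n}{n}.
\]
(For $n=1$ the probability is one.)

Let $X$ be a maximal $\delta$-separated subset of the sphere. By comparing volumes, $\#X\le(3/\delta)^n$. Draw independent copies $v_1,\dots,v_\ell$ of $v$, where
\[
\ell\coloneqq\lfloor3n^2\theta^{-n}/\delta\rfloor>n^2\theta^{-n}\ln(3/\delta).
\]
The probability that some point of $X$ is farther than $\theta$ from all the lines $\R v_i$ is at most $(3/\delta)^n\exp(-\ell\theta^n/n)<1$. We can therefore fix the $v_i$ so that this does not happen. Then every unit vector is within $\theta+\delta$ of one of the lines. By scaling, every $u$ with $|u|\le1$ is within $\theta|u|+\delta$ of its projection $tv_i$ onto one of them, and $|t|\le1$. Hence
\[
Y\coloneqq\{k\delta v_i: 1\le i\le\ell,\ k\in\mathbb Z,\ |k|\le1/\delta\}
\]
has the required property, and $\#Y\le3\ell/\delta\le(3n/\delta)^2\theta^{-n}$.
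\end{proof}

\subsection{Proof of Corollaries~\ref{cor:log} and~\ref{cor:elliptic}}\label{sec:proof-cor}

Tonelli's theorem applied to \eqref{eq:VJ} gives $J_\sigma(\varepsilon)=\int\ln_+(\sigma(z)/\varepsilon)\,dz$, which proves Corollary~\ref{cor:log}. If $m_+=m_-$, then \eqref{eq:poly} implies \eqref{eq:doubling}, which proves Corollary~\ref{cor:elliptic}. \qed

\begin{thebibliography}{99}\small

\bibitem{Allard} T.~Allard, Metric entropy and minimax risk of ellipsoids with an application to Pinsker's theorem, arXiv:2510.22441.

\bibitem{AB} T.~Allard and H.~B\"olcskei, Entropy and minimax risk of hypoelliptic pseudodifferential operators, arXiv:2603.23744.

\bibitem{ABell} T.~Allard and H.~B\"olcskei, Metric entropy of ellipsoids in Banach spaces: techniques and precise asymptotics, \emph{J. Funct. Anal.} 290 (2026), 111400.

\bibitem{Berezin} F.~A. Berezin, Covariant and contravariant symbols of operators, \emph{Math. USSR-Izv.} 6 (1972), 1117--1151.

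\bibitem{CS} B.~Carl and I.~Stephani, \emph{Entropy, Compactness and the Approximation of Operators}, Cambridge University Press, 1990.

\bibitem{DR} M.~Dauge and D.~Robert, Weyl's formula for a class of pseudodifferential operators with negative order on $L^2(\R^n)$, in \emph{Pseudo-Differential Operators}, Lecture Notes in Math. 1256, Springer, 1987, 91--122.

\bibitem{Donoho} D.~L. Donoho, Counting bits with Kolmogorov and Shannon, Technical Report 2000-38, Department of Statistics, Stanford University, 2000.

\bibitem{DPP} I.~Dumer, M.~S. Pinsker, and V.~V. Prelov, On coverings of ellipsoids in Euclidean spaces, \emph{IEEE Trans. Inform. Theory} 50 (2004), 2348--2356.

\bibitem{ET} D.~E. Edmunds and H.~Triebel, \emph{Function Spaces, Entropy Numbers, Differential Operators}, Cambridge University Press, 1996.

\bibitem{Frank} R.~L. Frank, Weyl's law under minimal assumptions, arXiv:2202.00323.

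\bibitem{GroBook} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{Gro} K.~Gr\"ochenig, Time-frequency analysis of Sj\"ostrand's class, \emph{Rev. Mat. Iberoam.} 22 (2006), 703--724.

\bibitem{Hor} L.~H\"ormander, On the asymptotic distribution of the eigenvalues of pseudodifferential operators in $\R^n$, \emph{Ark. Mat.} 17 (1979), 297--313.

\bibitem{Rogers} C.~A. Rogers, Covering a sphere with spheres, \emph{Mathematika} 10 (1963), 157--164.

\bibitem{SG} M.~J. Sabin and R.~M. Gray, Product code vector quantizers for waveform and voice coding, \emph{IEEE Trans. Acoust. Speech Signal Process.} 32 (1984), 474--488.

\bibitem{TS} V.~N. Tulovskii and M.~A. Shubin, On asymptotic distribution of eigenvalues of pseudodifferential operators in $\R^n$, \emph{Math. USSR-Sb.} 21 (1973), 565--583.

\bibitem{Zworski} M.~Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.

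\end{thebibliography}

\appendix

\section{Review of Quantization and Coherent States}\label{sec:review}

The facts below are standard; see \cite[Chapter~4]{Zworski} and \cite[Chapter~3]{GroBook}. The operators $\pi(z)$ and the states $g_z$ are those of Section~\ref{sec:proof-count}. Let $b$ range over a family of real-valued smooth functions on $\R^{2d}$ satisfying $|\partial^\alpha b(w)|\le C_\alpha\jb w^N$ for all $\alpha$, with the same $N$ and $C_\alpha$ throughout the family.

\begin{itemize}
\item[(F1)] If $f$ ranges over a bounded subset of $\Sch$, then so does $\Op_\tau(b)f$.
\item[(F2)] On $\Sch$, we have $\Op_\tau(1)=I$, the formal adjoint of $\Op_\tau(b)$ is $\Op_{1-\tau}(b)$, and $\pi(z)^{-1}\Op_\tau(b)\pi(z)=\Op_\tau(b(z+\cdot))$.
\item[(F3)] Every orthogonal projection $P$ on $L^2$ satisfies $\rank P=\int_{\R^{2d}}\|Pg_z\|^2\,dz$, where both sides may be infinite.
\end{itemize}

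For (F1), integrate by parts in $y$ to write the inner integral in \eqref{eq:op} as
\[
\jb\omega^{-2k}\int_{\R^d}e^{2\pi i(x-y)\cdot\omega}\Bigl(1-\frac{\Delta_y}{4\pi^2}\Bigr)^k\bigl[b\bigl((1-\tau)x+\tau y,\omega\bigr)f(y)\bigr]\,dy .
\]
For $2k>N+d$, the resulting double integral converges absolutely and gives $|\Op_\tau(b)f(x)|\le C\jb x^N$, uniformly in $b$ and $f$. Larger values of $k$ justify differentiation under the integral and further integrations by parts, which yield
\[
[\partial_j,\Op_\tau(b)]=\Op_\tau(\partial_{x_j}b),
\qquad
[x_j,\Op_\tau(b)]=\tfrac{i}{2\pi}\Op_\tau(\partial_{\omega_j}b).
\]
Hence $x^\beta\partial^\gamma\Op_\tau(b)f$ is a finite linear combination of terms $\Op_\tau(\partial^\alpha b)(x^{\beta'}\partial^{\gamma'}f)$. Each of these is uniformly $O(\jb x^N)$ with the same $N$. As $\beta$ and $\gamma$ are arbitrary, all Schwartz seminorms of $\Op_\tau(b)f$ are uniformly bounded.

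In (F2), the first identity is Fourier inversion and the last is a translation of the variables in \eqref{eq:op}. The adjoint formula is Fubini's theorem when $b$ has compact support. The general case follows by cutting $b$ off smoothly and applying dominated convergence to the absolutely convergent integral above.

For (F3), the inner product $(f,g_{(x,\omega)})$, as a function of $\omega$, is the Fourier transform of $f\,\overline{g(\cdot-x)}$. Plancherel's theorem and integration in $x$ give $\int|(f,g_z)|^2dz=\|f\|^2$. Now sum this identity over an orthonormal basis of the range of $P$.

\end{document}
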